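# Asymptotic equivalence for inference on the volatility under irregular noise and rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous martingale with unknown volatility function is observed at high frequency under microstructure noise. The noise is either additive, with a density that may have jumps, poles and arbitrarily heavy tails, or it comes from rounding to a shrinking price grid. We prove that these models are asymptotically equivalent in Le Cam's sense to a Gaussian shift whose signal is a pointwise transform of the volatility. The equivalence holds over Hölder balls exactly when the regularity exceeds 1/2. The noise enters through a single function, the Fisher information per observation, whose order we determine. Minimax rates and efficiency bounds follow.

## 1. Introduction

High-frequency prices are commonly described by an efficient price $X_t=X_0+\int_0^t\sigma(s)\,dB_s$ that is seen only through microstructure noise. Two mechanisms are standard: additive errors,
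$$Y_i=X_{i/n}+\varepsilon_i,\qquad i=0,\dots,n,\tag{1.1}$$
and rounding to a grid with tick size $\delta$,
$$Y_i=\delta\lfloor X_{i/n}/\delta\rfloor,\qquad i=0,\dots,n.\tag{1.2}$$

For Gaussian errors, Gloter and Jacod (2001) proved local asymptotic normality in (1.1) at rate $n^{-1/4}$. Reiß (2011) showed that the nonparametric model is asymptotically equivalent to observing $\sqrt{2\sigma(t)}$ in white noise if $\sigma^2$ is $\alpha$-Hölder with $\alpha>(1+\sqrt5)/4$, and asked for the critical regularity. Bibinger, Hautsch, Malec and Reiß (2014), Holtz (2018) and Ogihara (2018) obtained efficiency bounds for several assets. All these bounds rest on a Gaussian likelihood.

Less is known for other noise. For one-sided errors, which arise in limit order books, Bibinger, Jirak and Reiß (2016) found the optimal rate $n^{-1/3}$. For rounding, Delattre and Jacod (1997) and Li and Mykland (2015) proved limit theorems, and Rosenbaum (2009) attained the rate $\delta\vee n^{-1/2}$. We know of no equivalence theorem in either case. Nor is it clear that the approximating experiment should be Gaussian, since regression with a discontinuous error density leads to a Poisson experiment [Meister and Reiß (2013)].

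We show that for the volatility it is Gaussian. With $H$ the Hellinger distance, put $\omega(u)=H(\mathcal L(\varepsilon_0),\mathcal L(\varepsilon_0+u))$. Our only condition on the error density is that, for some $b\in(0,1]$ and $C<\infty$,
$$\omega(u)\le C(u/u')^b\,\omega(u'),\qquad 0<u\le u'\le1.\tag{1.3}$$
This holds whenever $\omega$ is comparable at zero to a regularly varying function of positive index. It covers every density with finite Fisher information, as well as the usual jumps, cusps and poles. In (1.2) we allow any sequence $\delta\to0$.

Let $J(\tau)$ be the Fisher information per observation for $\log\tau$ when the increments of $X$ have constant standard deviation $\tau$. Theorem 6.1 states that for $\alpha>1/2$ both models are asymptotically equivalent to observing
$$dZ_t=\Psi\big(\sigma(t)/\sqrt n\big)\,dt+n^{-1/2}\,dW_t,\quad t\in[0,1],\qquad \Psi'(\tau)=\sqrt{J(\tau)}/\tau.\tag{1.4}$$
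For $\alpha\le1/2$ this fails. The total information $nJ(\sigma/\sqrt n)$ has the order of an effective sample size $N$, which in (1.1) solves $N\asymp n\,\omega(N^{-1/2})^2$.

| Noise | Order of $\omega(u)^2$ | Order of $N$ |
|---|---|---|
| finite Fisher information | $u^2$ | $n^{1/2}$ |
| gamma, shape 2 | $u^2\log(1/u)$ | $(n\log n)^{1/2}$ |
| uniform, exponential | $u$ | $n^{2/3}$ |
| gamma, shape $a<2$ | $u^a$ | $n^{2/(2+a)}$ |
| rounding | – | $n\wedge\delta^{-2}$ |

Asymptotic equivalence means that the Le Cam distance $\Delta$ tends to zero. Each experiment can then be simulated from the other by a parameter-free Markov kernel, with uniformly vanishing error in total variation [Le Cam and Yang (2000)].

Irregular errors cannot be replaced by Gaussian ones, as the rates show, and we have no tractable likelihood. We treat the data as a hidden Markov model instead. Section 2 isolates four properties that hold on the time scale $1/N$, and Section 3 constructs $J$ from them. Section 4 passes to independent blocks. Sections 5 and 6 give the local and the global equivalence, following the scheme of Nussbaum (1996) and Grama and Nussbaum (2002). Section 7 proves sharpness and Section 8 gives applications. The Appendix verifies the four properties and proves a coupling inequality.

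## 2. The observation models

**Definition 2.1.** For $0<\alpha\le1$ and $0<\underline\sigma^2<R$, let $\mathcal S$ be the class of functions $\sigma^2\ge\underline\sigma^2$ on $[0,1]$ with
$$\|\sigma^2\|_\infty+\sup_{s\ne t}\frac{|\sigma^2(s)-\sigma^2(t)|}{|s-t|^\alpha}\le R.$$
Let $\mathcal E_0$ be the experiment of observing $Y_0,\dots,Y_n$, with $\sigma^2\in\mathcal S$, in one of the following models.

- *Additive model:* (1.1) holds with $X_0=0$. The errors are i.i.d., independent of $B$, and have a fixed density satisfying (1.3).
- *Rounding model:* (1.2) holds with $\delta=\delta_n\to0$. The value $X_0$ is uniform on $[0,\delta)$ and independent of $B$.

Constants, including those in $\lesssim$ and $\asymp$, may depend on $\mathcal S$ and the error density, but not on $n$, $\delta$ or $\sigma$. Throughout, $n$ is large.

Let $m\in\{1,2,4,\dots\}$ be minimal with $m\,\omega(\sqrt{m/n})^2\ge1$ in the additive model, and minimal with $m\ge n\delta^2$ in the rounding model. Put $N=n/m$. The function $\omega$ is subadditive, continuous and positive off zero, so $\omega(u)\gtrsim u$ on $(0,1]$. In the additive model this gives $m\to\infty$ and $m\lesssim\sqrt n$. In both models $N\to\infty$.

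From now on we multiply time by $N$ and prices by $\sqrt N$, and index observations by the new time $r\in[0,N]$. There are $m$ observations per unit of time. The parameter $\theta(r)=\log\sigma(r/N)$ takes values in a fixed compact interval $\Theta$, and
$$|\theta(r)-\theta(r')|\lesssim(|r-r'|/N)^\alpha.$$
When convenient we continue the model beyond time $N$. A *dyadic interval* has the form $[k2^{-j},(k+1)2^{-j}]$ with $1\le2^j\le m$.

The *returns* are the increments of $Y$, and the *state* is $U_r=Y_r-X_r$. Its law $\pi$ depends neither on $r$ nor on $\theta$. Given $U_r$, the returns and states before and after $r$ are independent. The *complete data* on an interval consist of its returns and its final state. We take densities of states with respect to $\pi$. All joint densities of returns and states are then mixtures of Gaussian kernels. They are positive and smooth in the variances, and may be differentiated under the integral.

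**Proposition 2.2.** *Both models have the following properties, for all $p<\infty$ and $T\in\mathbb N$.*

**(A)** *If $\theta$ is constant on a dyadic interval, the conditional density $q_\theta$ of its complete data given the initial state satisfies*
$$\|\partial_\theta q_\theta/q_\theta\|_p+\|\partial_\theta^2q_\theta/q_\theta\|_p\le C_p,$$
*uniformly in that state. The norms are taken under $q_\theta$.*

**(B)** *Given $U_r$, the state $U_{r+T}$ has density $1+O(e^{-cT})$.*

**(C)** *Let $D$ be the returns on $[k,k+T]$, $k\in\mathbb N_0$, where $\theta$ is constant. Let $D^-$ consist of earlier returns and possibly $U_0$, and let $D^+$ consist of later returns. Then*
$$\|\mathcal L(D^-,D,D^+)-\mathcal L(D^-,D)\otimes\mathcal L(D^+\mid D)\|_{\rm TV}\lesssim e^{-cT}.$$

**(D)** *There are a constant $T_0$ and a function $Q$ of the returns on $[0,T_0]$ such that, for constant $\theta$, $\|Q\|_p\le C_p$ and $M(\theta)=\mathbb E_\theta Q$ satisfies $M'\asymp1$.*

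The proof is in Sections A.2–A.4. The point is uniformity in $m$. The latent increments on a unit interval carry Fisher information $2m$, and the observed likelihood is not log-concave in the path in general. Sections 3–6 use only the Markov structure and (A)–(D).

## 3. The Fisher information

**Lemma 3.1.** *Let $\theta$ and $\theta+f$ be $\Theta$-valued and constant on each of finitely many consecutive dyadic intervals. Let $|f|$ be the Euclidean norm of the values $f_k$. Let $p_t$ be the density under $\theta+tf$ of the returns, possibly together with states at endpoints of these intervals. Put $L=p_1/p_0$ and $S(f)=\dot p_0/p_0$. Then, for $q\ge2$,*
$$\|S(f)\|_q+\|L^{1/q}-1\|_q\le C_q|f|,\tag{3.1}$$
$$\|L^{1/q}-1-S(f)/q\|_q\le C_q|f|^2,\tag{3.2}$$
*with norms under $p_0$. In particular $H(p_0,p_1)\lesssim|f|$.*

*Proof.* Let $s_k$ and $r_k$ be the two ratios in (A) on the $k$th interval. For the complete data on all intervals,
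$$\dot p/p=\sum f_ks_k,\qquad \ddot p/p=\Big(\sum f_ks_k\Big)^2+\sum f_k^2(r_k-s_k^2).$$
By Burkholder's inequality their $L^q$-norms are $O(|f|)$ and $O(|f|^2)$. For a marginal density these ratios are replaced by conditional expectations, so the bounds persist. Hence the first two derivatives of $t\mapsto p_t^{1/q}$ have norms $O(|f|)$ and $O(|f|^2)$ in $L^q$ of the dominating measure. Taylor's formula completes the proof. ∎

For constant $\theta$, let $I_T(\theta)$ be the Fisher information in the returns on $[0,T]$.

**Proposition 3.2.** *There is a continuous function $\mathcal J\asymp1$ on $\Theta$ such that, for all $T$,*
$$|I_{T+1}-I_T-\mathcal J|\lesssim e^{-cT},\qquad|\mathcal J(\theta)-\mathcal J(\theta')|\lesssim T^{3/2}|\theta-\theta'|+e^{-cT}.\tag{3.3}$$

*Proof.* Take adjacent intervals $1,2,3$ with integer endpoints. Let the middle one have length $T$ and the others length at most $2T$. Superscripts indicate the returns to which a density or a score for constant $\theta$ refers. We claim that
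$$\Sigma=S^{123}-S^{12}-S^{23}+S^2\quad\text{satisfies}\quad\|\Sigma\|_2\lesssim e^{-cT}.\tag{3.4}$$
We may assume that $T$ is large. Let $\epsilon$ be the bound in (C), and choose $\eta=\pm\epsilon^{1/4}$ with $\theta+\eta\in\Theta$. Put $\Lambda_\theta=\log(p^{123}_\theta p^2_\theta/(p^{12}_\theta p^{23}_\theta))$. By (C) and Markov's inequality, $|\Lambda_\theta|\lesssim\eta^2$ outside an event of $\mathbb P_\theta$-probability $O(\eta^2)$. The same holds at $\theta+\eta$, and the two laws are at distance $O(\sqrt T|\eta|)$.

By (3.2) with $q=2$ and (3.1) with $q=4$,
$$\Lambda_{\theta+\eta}-\Lambda_\theta=\eta\Sigma+O(|\eta|^{3/2})$$
outside an event of probability $O(T^2|\eta|)$. Thus $|\Sigma|\lesssim|\eta|^{1/2}$ outside such an event. Since $\|\Sigma\|_4\lesssim\sqrt T$, (3.4) follows.

Now let the outer intervals have length one. Scores of marginals are orthogonal projections, so
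$$I_{T+2}-I_{T+1}=\|S^{123}-S^{12}\|_2^2,\qquad I_{T+1}-I_T=\|S^{23}-S^2\|_2^2.$$
By (3.4), these differences converge exponentially fast to a limit $\mathcal J$.

By (3.2), $H(p_\theta,p_{\theta+\eta})=\frac12|\eta|\sqrt{I_T(\theta)}+O(T\eta^2)$. Since $H$ is symmetric, $\sqrt{I_T}$ is Lipschitz with constant $O(T)$. Together with $I_T\lesssim T$, this gives continuity, the second bound in (3.3), and $\mathcal J\lesssim1$.

Finally, sum the statistic $Q$ over $k$ consecutive intervals of length $T_0$. The sum has mean $kM(\theta)$ and, by (B), variance $O(k)$. The Cramér–Rao inequality yields $I_{kT_0}\gtrsim k$, so $\mathcal J\gtrsim1$. ∎

The information per observation therefore exists and equals $J(e^\theta/\sqrt n)=\mathcal J(\theta)/m$. In particular $nJ(\sigma/\sqrt n)\asymp N$.

**Definition 3.3.** Let $\mathcal G_0$ be the experiment of observing (1.4) with $\sigma^2\in\mathcal S$. In the new time scale it reads
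$$dZ_r=\psi(\theta(r))\,dr+dW_r,\qquad r\in[0,N],\qquad\psi'=\sqrt{\mathcal J}.$$

## 4. A sequence of independent blocks

In Sections 4–6 we assume $\alpha>1/2$. Cut $[0,N]$ into *cells* of length $g=\lceil\log^2N\rceil$, the last one possibly shorter.

A quantity is *negligible* if it is $O(N^{-K})$ for every $K$. An example is $e^{-cg}$. We write $A\prec a$, or $A=O_\prec(a)$, if $\mathbb P(|A|>N^\epsilon a)$ is negligible for every $\epsilon>0$, uniformly in the parameters. For nonrandom $A$ this means $|A|\le N^{o(1)}a$.

By (3.1), the laws in Lemma 3.1 satisfy $|P_1(E)^{1/q}-P_0(E)^{1/q}|\le C_q|f|$ for every event $E$. If $|f|\le N^{-c}$, they therefore have the same negligible events, and
$$\log L=S(f)+O_\prec(|f|^2),\qquad S(f)\prec|f|.\tag{4.1}$$

**Proposition 4.1.** *In $\mathcal E_0$ and $\mathcal G_0$, replacing $\theta$ on each cell $k$ by its initial value $\theta_k$ changes the law by $O_\prec(N^{1/2-\alpha})$ in Hellinger distance.*

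*Proof.* For $\mathcal G_0$, use that $\psi$ is Lipschitz. For $\mathcal E_0$, average $\sigma^2$ over the dyadic intervals of length $2^{-j}$. For $2^j=m$ this leaves the law unchanged. By Lemma 3.1, passing from level $j$ to level $j-1$ costs $O((2^jN)^{1/2-\alpha})$, which is summable in $j$. Passing from unit intervals to cells costs $O(\sqrt N(g/N)^\alpha)$. ∎

We henceforth take $\theta$ constant on cells, and write $D_k$ for the returns in cell $k$. Make the states at the cell boundaries i.i.d. with law $\pi$, keeping the conditional law of the returns. By (B), the new law has a density with respect to the old one that differs negligibly from one. Under the new law,
$$D_k=F_{\theta_k}(V_{k-1},V_k)\quad\text{with i.i.d. }V_k.\tag{4.2}$$
Here $V_k$ consists of a state and a uniform variable. Probabilities and polynomially bounded moments change negligibly, so we use (4.2) freely.

Put
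$$\gamma=\frac{2\alpha-1}{20},\qquad v=N^{-1/4-\gamma},\qquad\ell\asymp N^{1/2+\gamma},\qquad\ell'=\lceil N^{1/2+3\gamma}\rceil,$$
with $\ell$ a power of two. Then
$$\ell v^2\asymp N^{-\gamma},\qquad Nv^2/\ell\asymp N^{-3\gamma},\qquad(g\ell'/N)^\alpha\prec vN^{-\gamma}.\tag{4.3}$$

Starting at time zero, form *blocks* of $\ell$ cells, separated by *gaps* of one cell. The remainder after the last block is also a gap. Let $\mathcal E^j$ be the experiment of observing the returns in block $j$. Let $\mathcal G^j$ be that of observing the independent variables $Z_k\sim N(\sqrt g\,\psi(\theta_k),1)$ for its cells. These are sufficient for $\mathcal G_0$ on the block.

We need preliminary estimators. Suppose that a fixed positive fraction of the $\ell'$ cells nearest to block $j$ is available. Evaluate $Q$ at the start of each such cell and average. By (4.2) and Rosenthal's inequality, the stochastic error is $O_\prec(\ell'^{-1/2})=O_\prec(vN^{-\gamma/2})$. The bias is controlled by (4.3). Let $\hat\vartheta_j$ be the point of a grid of mesh $1/N$ in $\Theta$ at which $M$ is closest to the average. By (D), outside a negligible event,
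$$|\hat\vartheta_j-\theta_k|\le v\quad\text{for all }j\text{ and all cells }k\text{ within }2\ell\text{ cells of block }j.\tag{4.4}$$
In the Gaussian experiment we obtain (4.4) in the same way from $Z_k/\sqrt g$ and $\psi$.

**Proposition 4.2.** *Both $\Delta(\mathcal E_0,\bigotimes_j\mathcal E^j)$ and $\Delta(\mathcal G_0,\bigotimes_j\mathcal G^j)$ are $O_\prec(N^{-\gamma/2})$.*

*Proof.* By (4.2), deleting the gaps leaves independent blocks up to a negligible error. Conversely, we regenerate the missing data from an estimated parameter, a device also used by Reiß (2011). The observations are a function of $U_0$ and the returns, so we count $U_0$ as one more gap.

Applying (C) cell by cell shows that $(U_0,D_1,D_2,\dots)$ is negligibly close in total variation to the Markov chain with the same consecutive pair laws. For this chain the gaps are conditionally independent given the blocks, and each depends only on its neighbouring cells. Let the window $W$ consist of a gap and its neighbours. Apply (C) within $W$ and use (A.1) of the Appendix. It follows that drawing each gap from its true conditional law given its neighbours reproduces the data with negligible error.

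Now compute the $\hat\vartheta_j$ from cells that neither belong to nor adjoin a window. By (4.2) they are independent of the windows. Draw each gap under the constant parameter $\hat\vartheta_j$ of an adjacent block. By (A.1), Lemma 3.1 and (4.4), the squared Hellinger error is, up to negligible terms, at most
$$4\sum_W\mathbb E\,H^2(\mathbb P^W_\theta,\mathbb P^W_{\hat\vartheta_j})\lesssim(N/\ell+\ell)\,gv^2\prec N^{-\gamma}.$$
For $\mathcal G_0$ the same argument applies, with exactly independent cells. ∎

## 5. Localization

Fix a block, number its cells $1,\dots,\ell$, and fix a constant $\vartheta\in\Theta$. We consider parameters $\theta_k=\vartheta+f_k\in\Theta$ with
$$|f_k|\le v,\qquad|f_k-f_{k'}|\le v\,(|k-k'|/\ell)^\alpha.\tag{5.1}$$
By (4.3), the second condition holds for every member of $\mathcal S$. The following coupling is proved in Section A.5.

**Proposition 5.1.** *Let $\xi_k=F(V_{k-2},V_{k-1},V_k)$ be centred with finite moments of all orders, where the $V_k$ are i.i.d. Put $\varsigma^2=\sum_k\operatorname{Cov}(\xi_0,\xi_k)$. On an extension of the probability space there are i.i.d. $N(0,\varsigma^2)$ variables $\zeta_k$ such that, for all $p\ge2$ and all $f$ satisfying (5.1),*
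$$\Big\|\sum_{k=1}^\ell f_k(\xi_k-\zeta_k)\Big\|_2\le C_{p,\alpha}\,\ell^{1/(2p)}\|\xi_0\|_{2p}\,v.$$

**Proposition 5.2.** *There are Markov kernels from $\mathcal E^j$ to $\mathcal G^j$ and back, depending on $\vartheta$ but not on $f$, whose Hellinger error is $O_\prec(v)$ uniformly under (5.1).*

*Proof.* Let $L$ and $L'$ be the likelihood ratios of $\theta$ against $\vartheta$ in $\mathcal E^j$ and $\mathcal G^j$. We work under $\vartheta$. Since $g\ell v^2\prec N^{-\gamma}$, the two parameters have the same negligible events. Also $\log L$ and $\log L'$ are $O_\prec(N^{-\gamma/2})$.

Apply the Markov approximation from (C) under both parameters. Outside a negligible event, $\log L$ differs negligibly from $\sum_k\lambda_k$, where $\lambda_1\prec v$ and
$$\lambda_k=\log\frac{p_\theta(D_k\mid D_{k-1})}{p_\vartheta(D_k\mid D_{k-1})},\qquad k\ge2.$$
Let $\xi_k$ be the score of $(D_{k-1},D_k)$ minus that of $D_{k-1}$, both for a constant parameter at $\vartheta$. We define $\xi_1$ by stationary extension. Put $w=v\ell^{-\alpha}$. By (4.1),
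$$e^{\lambda_k}-1=f_k\xi_k+r_k,\qquad\xi_k\prec1,\qquad r_k\prec v^2+w.$$
Consequently,
$$\lambda_k=f_k\xi_k+r_k-\tfrac12f_k^2\xi_k^2+O_\prec(v^3+vw).$$

The variable $r_k$ is a function of $(D_{k-1},D_k)$ with mean exactly zero. Its mean stays negligible when we remove a negligible event $E$ determined by these two cells. Indeed,
$$\mathbb E_\vartheta[e^{\lambda_k}1_E]\le2\,\mathbb P_\theta(E)+\mathbb P_\vartheta\big(p_\vartheta(D_{k-1})>2p_\theta(D_{k-1})\big),$$
and both terms are negligible. We may therefore truncate and apply Hoeffding's inequality along residue classes modulo 3, using (4.2). This gives
$$\sum r_k\prec\sqrt\ell\,(v^2+w),\qquad\sum f_k^2(\xi_k^2-\mathbb E\xi_k^2)\prec\sqrt\ell\,v^2.$$
By (3.3), $\mathbb E\xi_k^2=I_{2g}-I_g$ differs negligibly from $g\mathcal J(\vartheta)$. Since $\sqrt\ell\,v\le1$ and $\sqrt\ell\,w\le v$, we conclude that
$$\log L=\sum f_k\xi_k-\tfrac12g\mathcal J(\vartheta)\sum f_k^2+O_\prec(v).\tag{5.2}$$

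By (3.3), the mean of $Z_k$ changes by $\sqrt{g\mathcal J(\vartheta)}f_k+O_\prec(v^2)$ between $\vartheta$ and $\theta$. Hence $\log L'$ has the expansion (5.2) with $\xi_k$ replaced by $\zeta_k=\sqrt{g\mathcal J(\vartheta)}\,(Z_k-\mathbb E_\vartheta Z_k)$.

By (3.4), $\xi_k$ is negligibly close in $L^2$ to a variable orthogonal to all functions of $D_{k-3},D_{k-2},D_{k-1}$. Its covariances at lags one and two are thus negligible, and under (4.2) the later ones vanish. So $\varsigma^2$ differs negligibly from $g\mathcal J(\vartheta)$. After a negligible centring and rescaling, Proposition 5.1 couples the two experiments under $\vartheta$ on one space $(\Omega,\mathbb P)$, with $\|\sum f_k(\xi_k-\zeta_k)\|_2\prec v$.

Where both expansions hold and $L,L'\le2$, we have $|\sqrt L-\sqrt{L'}|\le|\log L-\log L'|$. The complement is negligible under $\mathbb P$. It is also negligible under $L\,d\mathbb P$ and $L'\,d\mathbb P$, because $\{L>2\}$ and $\{L'>2\}$ are negligible under $\theta$. Therefore
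$$\mathbb E(\sqrt L-\sqrt{L'})^2\prec v^2.$$

Take as kernels the conditional laws under $\mathbb P$ of each observation given the other. Under $L\,d\mathbb P$, the returns have their law under $\theta$, and $(Z_k)$ is generated from them by the first kernel. Under $L'\,d\mathbb P$, the vector $(Z_k)$ has its law under $\theta$, and the returns are generated by the second kernel. Taking marginals proves the claim. ∎

## 6. Globalization

**Theorem 6.1.** *Let $\alpha\in(1/2,1]$. For every error density satisfying (1.3), and for rounding with every sequence $\delta_n\to0$, the experiment $\mathcal E_0$ is asymptotically equivalent to the Gaussian shift (1.4). More precisely,*
$$\Delta(\mathcal E_0,\mathcal G_0)\lesssim N^{-(2\alpha-1)/50}.$$

*Proof.* By Proposition 4.2 it suffices to compare the two product experiments. Group their factors by the parity of $j$.

The experiments $\mathcal E^{\rm odd}\otimes\mathcal E^{\rm even}$ and $\mathcal G^{\rm odd}\otimes\mathcal E^{\rm even}$ share their second factor. Compute the $\hat\vartheta_j$ from it. To each odd block apply the kernel of Proposition 5.2 with centre $\hat\vartheta_j$, in either direction. Conditionally on the second factor and on (4.4), squared Hellinger errors add. The distance between these two experiments is therefore $O_\prec(v\sqrt{N/\ell})=O_\prec(N^{-3\gamma/2})$.

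Next compute the centres from $\mathcal G^{\rm odd}$, and exchange $\mathcal E^{\rm even}$ with $\mathcal G^{\rm even}$ in the same way. The total error, including that of Proposition 4.1, is $O_\prec(N^{-\gamma/2})$. Since $\gamma/2=(2\alpha-1)/40$, the bound follows. ∎

## 7. Discussion

For $N(0,s^2)$ errors the returns form a Gaussian moving average, and Whittle's formula gives
$$J(\tau)=\frac{2\tau(\tau^2+2s^2)}{(\tau^2+4s^2)^{3/2}},\qquad\Psi(\tau)=\sqrt{2\tau/s}\,(1+O(\tau^2)).$$
Thus (1.4) reduces to the experiment $\sqrt{2\sigma(t)}\,dt+s^{1/2}n^{-1/4}dW_t$ of Reiß (2011), for every $\alpha>1/2$.

The regularity condition cannot be relaxed for any of our models. Relative to (1.4), additive noise hides fast oscillations of the volatility, while coarse rounding makes them easier to detect.

**Proposition 7.1.** *If $\alpha\le1/2$, then $\liminf_n\Delta(\mathcal E_0,\mathcal G_0)>0$ in both models.*

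*Proof.* If $\Delta\to0$ along a subsequence, the Hellinger distances between any two parameters agree in the two experiments up to $o(1)$. We may assume that $m$ is bounded or tends to infinity along it. Fix a constant $\sigma_0^2=e^{2\theta_0}\in(\underline\sigma^2,R)$.

If $m$ is bounded, compare $\sigma_0^2$ with $\sigma_0^2+\kappa n^{-1/2}\cos(2\pi nt)$ in the original time scale, as in Brown and Low (1996). For small $\kappa>0$ both lie in $\mathcal S$. They have the same law in $\mathcal E_0$, but their distance in $\mathcal G_0$ is bounded below.

Now let $m\to\infty$. Fix a small dyadic number $t$, and compare $\theta_0$ with
$$\theta_1(r)=\theta_0+a\sin(2\pi r/t),\qquad a=\kappa/\sqrt N.$$
Take $\kappa$ to be a small multiple of $\sqrt t$, so that $e^{2\theta_1}$ belongs to the class. The distance in $\mathcal G_0$ has order $\kappa$, with constants independent of $t$.

*Additive model.* Expand $\theta_1-\theta_0$ in Haar functions with values $\pm1$. Only intervals with $|I|\le t$ occur, and their coefficients are $O(a|I|/t)$. Add the levels one at a time, from coarse to fine. Summing (A.6) over the levels bounds the distance in $\mathcal E_0$ by a constant times
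$$\sum_{2^{-j}\le t}(2^jN)^{1/2}\big(a\,2^{-j(1/2+b/4)}+a^22^{-2j}t^{-2}\big)+o(1)\lesssim\kappa t^{b/4}+o(1).$$
The first $o(1)$ accounts for the difference $O(a^2(tm)^{-2})$ between averaging $\theta_1$ and averaging $e^{2\theta_1}$ on a sampling interval, by Lemma 3.1. For small $t$ this is a contradiction.

*Rounding model.* Let $A_i$ be the absolute price change over the $i$th half period, and let $G=\sum(-1)^iA_i$, summed over the complete periods. The state is uniform, so $\mathbb EA_i$ equals the mean absolute increment of $X$. Hence $\mathbb E_0G=0$ and $|\mathbb E_1G|\asymp\kappa\sqrt{N/t}$. Also $\mathbb E_0A_i^2\lesssim\sqrt t$.

Under $\theta_0$ the state is a reversible Brownian motion on a circle. Its Fourier expansion gives
$$\operatorname{Cov}_0(A_i,A_{i+r})=\sum_kc_k\rho_k^{r-1},\qquad r\ge1,\quad c_k\ge0,\quad 0<\rho_k<1.$$
These covariances decrease in $r$, so their alternating contribution is nonpositive, and $\operatorname{Var}_0G\lesssim N/\sqrt t$. Under $\theta_1$ the covariance at each fixed lag changes by $o(1)$, and the covariances decay geometrically by (B). So the variance changes by $o(N)$. By (A.2), the distance in $\mathcal E_0$ is at least of order $\kappa t^{-1/4}$. For small $t$ this is again a contradiction. ∎

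As in Reiß (2011), the noise law is known and the volatility is deterministic. Singular error laws are not covered. In general $J$ is characterized by the exponentially convergent limit (3.3), and we have no closed form for it. We do not claim that the exponent in Theorem 6.1 is optimal.

## 8. Applications

Let $\alpha>1/2$. Since $\psi$ is uniformly bi-Lipschitz, the white noise minimax rates carry over to $\mathcal E_0$ for bounded losses. For the spot volatility they are $N^{-\alpha/(2\alpha+1)}$ at a point and $(\log N/N)^{\alpha/(2\alpha+1)}$ in supremum norm.

For $IV=\int_0^1\sigma^2(t)\,dt$ we obtain the exact bound. Put
$$\Gamma_n(\sigma)=\frac4n\int_0^1\frac{\sigma^4(t)}{J(\sigma(t)/\sqrt n)}\,dt\asymp N^{-1}.$$

**Corollary 8.1.** *In $\mathcal E_0$ there are randomized estimators such that $(\widehat{IV}_n-IV)/\sqrt{\Gamma_n(\sigma)}$ converges in law to $\zeta\sim N(0,1)$, uniformly over $\mathcal S$. Conversely, let $\sigma_0^2$ satisfy the inequalities defining $\mathcal S$ strictly, and let $l$ be bounded, even and nondecreasing on $[0,\infty)$. Then for all estimators $T_n$ and all $\rho>0$,*
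$$\liminf_n\sup_{\sigma^2\in\mathcal S,\ \|\sigma-\sigma_0\|_\infty\le\rho}\mathbb E_\sigma\,l\Big(\frac{T_n-IV}{\sqrt{\Gamma_n(\sigma_0)}}\Big)\ge\mathbb E\,l(\zeta).$$

*Proof.* By Theorem 6.1 we may observe $dZ=\mu\,dt+N^{-1/2}dW$ on $[0,1]$, with $\mu=\psi(\log\sigma)$. Put $\Phi=\exp(2\psi^{-1})$. Then $IV=\int\Phi(\mu)$ and $\Gamma_n=N^{-1}\int\Phi'(\mu)^2$.

Split $Z$ into independent observations $Z',Z''$ with precisions $N/\log N$ and $N-N/\log N$. A kernel estimator $\hat\mu$ based on $Z'$, truncated to $\psi(\Theta)$, has uniform error $O_\prec(N^{-\alpha/(2\alpha+1)})$. Set
$$\widehat{IV}_n=\int\Phi(\hat\mu)\,dt+\int\Phi'(\hat\mu)\,(dZ''-\hat\mu\,dt).$$
Given $Z'$, this is Gaussian. By (3.3) its variance is $\Gamma_n(1+o_P(1))$, and its bias is $O_\prec(N^{-2\alpha/(2\alpha+1)})=o_P(N^{-1/2})$.

For the lower bound, let $\beta$ interpolate $\sigma_0^2/\mathcal J(\log\sigma_0)$ linearly at mesh $N^{-1/4}$. For bounded $u$, the submodel $\log\sigma=\log\sigma_0+u\beta/\sqrt N$ eventually lies in $\mathcal S$. It is asymptotically a Gaussian location model with information $\int\mathcal J\beta^2$, and $IV$ has derivative $2N^{-1/2}\int\sigma_0^2\beta$ in $u$. The squared derivative divided by the information is $\Gamma_n(\sigma_0)(1+o(1))$. The local asymptotic minimax theorem, applied along subsequences, gives the claim. ∎

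## Appendix

### A.1. Hellinger distance

We use $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. It is subadditive over products, decreases under Markov kernels, and satisfies $H^2/2\le\|P-Q\|_{\rm TV}\le H$. For laws of a pair $(x,y)$, the triangle inequality through $Q$ gives
$$\mathbb E_PH^2\big(P(\cdot\mid x),Q(\cdot\mid x)\big)\le4H^2(P,Q).\tag{A.1}$$
The Cauchy–Schwarz inequality gives
$$|\mathbb E_PG-\mathbb E_QG|\le H(P,Q)\,(2\mathbb E_PG^2+2\mathbb E_QG^2)^{1/2}.\tag{A.2}$$

### A.2. A criterion for property (C)

Given the returns $D$ on $[0,T]$, the states $U_0,\dots,U_T$ at integer times have a density proportional to $\prod_kq_k(u_{k-1},u_k)$, with $q_k>0$. Let $U'$ be a conditionally independent copy of these states, and put
$$\chi_k=\log\frac{q_k(U_{k-1},U_k)\,q_k(U'_{k-1},U'_k)}{q_k(U_{k-1},U'_k)\,q_k(U'_{k-1},U_k)}.$$
Doubling the hidden chain is a known device in filter stability; see Douc, Fort, Moulines and Priouret (2009).

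**Lemma A.1.** *The distance in (C) is at most $\mathbb E\prod_{k=1}^T\tanh(|\chi_k|/2)$.*

*Proof.* Condition on $D$ and on the unordered pairs $\{U_k,U'_k\}$. Let $s_k=\operatorname{sign}(U_k-U'_k)$. Then $s_0$ is uniform, and $s_0$ and the products $s_{k-1}s_k$ are independent. The mean of $s_{k-1}s_k$ has absolute value $\tanh(|\chi_k|/2)$. Hence the laws of $(s_0,s_T)$ and $(s_0,-s_T)$ are at distance $\prod\tanh(|\chi_k|/2)$.

Taking expectations bounds the distance between the laws of $(U_0,D,U_T)$ and $(U_0,D,U'_T)$. Generating the past from the first coordinate and the future from the last gives the two laws in (C). ∎

### A.3. Proof of Proposition 2.2 for additive noise

The states are independent, so (B) is trivial. Put $\omega_n(x)=\sqrt m\,\omega(x/\sqrt N)$. Minimality of $m$, subadditivity and (1.3) give $\omega_n(1)\asymp1$. For each fixed $\rho$ they also give
$$\omega_n(x)\lesssim|x|^b+|x|\quad(x\in\mathbb R),\qquad\omega_n(x)\ge c_\rho|x|^b\quad(1\le|x|\le\rho\sqrt N).\tag{A.3}$$
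For $|x|>\sqrt N$ we have used that $\omega$ is continuous and positive off zero. Shifting the rescaled errors by a vector $z$ changes their law by
$$H^2\le m^{-1}\sum_r\omega_n(z_r)^2.\tag{A.4}$$

**Property (A).** Let $I$ be dyadic, and let $\Delta_I$ be the standardized increment of $X$ over $I$. Let $\mathcal D_I$ consist of the interior observations minus the linear interpolation of $X$ between the endpoints. It is a Brownian bridge plus noise. Given the initial state, the complete data amount to three independent parts: the increment of $X$, the vector $\mathcal D_I$, and the final error. It suffices to bound $S_I=\dot p/p$ and $R_I=\ddot p/p$ for the density $p$ of $\mathcal D_I$. Both vanish if $|I|=1/m$.

Call a family $(A_I)$ *small* if $\mathbb E|A_I|^q\le C_q|I|^{1+b/2}$ for all $q\ge2$. Let $\xi_I$ be the standardized midpoint of the bridge. We claim that for every polynomial $P$ with $\mathbb EP(\xi_I)=0$,
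$$\mathbb E[P(\xi_I)\mid\mathcal D_I]\ \text{ is small.}\tag{A.5}$$

To see this, condition on the bridge and use (A.3) and (A.4). The law of $(\xi_I,\mathcal D_I)$ is within squared Hellinger distance $O(|I|^{1+b})$ of the product of $N(0,1)$ and the pure noise law. By (A.1), $h=H(\mathcal L(\xi_I\mid\mathcal D_I),N(0,1))$ satisfies $\mathbb Eh^2\lesssim|I|^{1+b}$. By (A.2), the variable in (A.5) is bounded by $h$ times a variable with bounded moments of all orders. Since $h\le\sqrt2$, Hölder's inequality proves (A.5).

Let $I_1,I_2$ be the halves of $I$. Then $\mathcal D_I$ is a parameter-free function of four independent parts: $\sigma\xi_I$, the midpoint error, $\mathcal D_{I_1}$ and $\mathcal D_{I_2}$. Differentiating their joint density gives
$$S_I=A_I+\mathbb E[S_{I_1}+S_{I_2}\mid\mathcal D_I],\qquad R_I=A'_I+\mathbb E[R_{I_1}+R_{I_2}\mid\mathcal D_I],$$
where
$$A_I=\mathbb E[\xi_I^2-1\mid\mathcal D_I],$$
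$$A'_I=\mathbb E\big[\xi_I^4-4\xi_I^2+1+2(\xi_I^2-1)(S_{I_1}+S_{I_2})+2S_{I_1}S_{I_2}\mid\mathcal D_I\big].$$
Iterating, we get $S_I=\mathbb E[\sum_{I'\subseteq I}A_{I'}\mid\mathcal D_I]$, and likewise for $R_I$ with $A'$.

The $2^j$ variables $A_{I'}$ with $|I'|=2^{-j}|I|$ are independent, centred and small. By Rosenthal's inequality, the $q$th absolute moment of their sum is at most $C_q2^{-jb/2}|I|^{1+b/2}$. Summing the $L^q$-norms over $j$ shows that $(S_I)$ is small. By independence and (A.5), $(A'_I)$ is then centred and small. The same summation shows that $(R_I)$ is small. This proves (A).

We record a consequence for Section 7. Perturb a constant parameter by $\eta$ on $I_1$ and by $-\eta$ on $I_2$. Since $\Delta_{I_1}^2-\Delta_{I_2}^2=2\Delta_I\xi_I$, the score of the complete data on $I$ is
$$2\Delta_I\,\mathbb E[\xi_I\mid\mathcal D_I]+\mathbb E[S_{I_1}-S_{I_2}\mid\mathcal D_I],$$
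which is small. By (3.2), the law of these data changes by
$$H\lesssim|\eta|\,|I|^{1/2+b/4}+\eta^2.\tag{A.6}$$

**Locating the price.** For each $\epsilon>0$ there are a constant $K$ and a translation equivariant function $\hat X_k$ of the interior observations of $[k-1,k]$ such that
$$G_k=\{|\hat X_k-X_{k-1}|\le K,\ |\hat X_k-X_k|\le K\}\quad\text{has probability at least }1-\epsilon.\tag{A.7}$$

Take $k=1$ and use only the observations in $(0,t]$, for a small fixed $t$. Let $y$ be the first of them. For large $\rho$, we have $|y-X_0|\le\rho\sqrt N$ with probability close to one. Let $\hat X_1$ maximize the i.i.d. location likelihood of the other observations over the points of $y+\mathbb Z$ within $\rho\sqrt N+1$ of $y$.

Let $x^*\in y+\mathbb Z$ be nearest to $X_0$. By (A.4), we may replace the path by the constant $x^*$ at a cost $O(\sqrt t)$ in total variation. A point $x$ then has at least the likelihood of $x^*$ with probability at most $\exp(-ct\,\omega_n(x-x^*)^2)$, by Markov's inequality for the root likelihood ratio. By (A.3), the sum of these bounds over $|x-x^*|\ge K/2$ tends to zero as $K\to\infty$, uniformly in $n$. Since $X_1-X_0$ is tight, (A.7) follows.

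**Property (D).** Write $\hat X_{T+2}-\hat X_1=(X_{T+1}-X_1)+\xi$. The variable $\xi$ is independent of $X_{T+1}-X_1$ and is determined by the data and boundary states of two unit intervals. By equivariance,
$$Q=-\cos\big((\hat X_{T+2}-\hat X_1)/\sqrt T\big)$$
is a function of the returns. Its mean is $-e^{-\sigma^2/2}\kappa(\theta)$, where $\kappa(\theta)=\mathbb E_\theta\cos(\xi/\sqrt T)$. By (A),
$$|1-\kappa|+|\kappa'|\lesssim\|1-\cos(\xi/\sqrt T)\|_2.$$
This is arbitrarily small if we first choose $\epsilon$ small and then $T$ large. Hence $M'=e^{-\sigma^2/2}(\sigma^2\kappa-\kappa')\asymp1$.

**Property (C).** Regard $q_k$ as a function of the prices $(x,z)$ at times $k-1$ and $k$. It is a composition of Gaussian kernels with nonnegative weights. By the composition formula for totally positive kernels [Karlin (1968)], $\partial_x\partial_z\log q_k\ge0$. The logarithmic cross-ratio of the four corners of a rectangle is the integral of this derivative over the rectangle. It therefore increases with the rectangle.

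Choose $K$ in (A.7) for $\epsilon=1/10$. Let $\bar\chi_k$ be the logarithmic cross-ratio of the square with centre $(X_{k-1},X_k)$ and side $4K$. We show that $\bar\chi_k$ is tight, uniformly in $n$.

Let $P_l$ be the law of $\mathcal D_{[0,1]}$ shifted by a function $l$. Apart from a bounded Gaussian term, $\bar\chi_1$ is a signed sum of four variables $\log(dP_l/dP_0)$ evaluated under $P_0$, with $l$ affine and $|l|\le2K$. Their upper tails are controlled by Markov's inequality.

For the lower tails, write $l=l_1+l_2$. Here $l_1$ is piecewise linear, vanishes at $0$ and $1$, and equals $l$ on $[t,1-t]$. By (A.4), $\|P_0-P_{l_2}\|_{\rm TV}\le C\sqrt t$. The shift $l_1$ can be absorbed by the bridge, so the Cameron–Martin formula gives $P_{l_2}(E)\le C_tP_l(E)^{1/2}$ for every event $E$. Consequently,
$$P_0(dP_l/dP_0\le\eta)\le C\sqrt t+C_t\sqrt\eta.$$
Choosing first $t$ and then $\eta$ small proves tightness.

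Fix $K'$ with $\mathbb P(\bar\chi_k\le K')\ge9/10$. These events are independent over $k$, and so are the events $G_k$. Let $G'_k$ be the event $G_k$ for the prices $Y-U'$ of the second copy. Since $(D,U')$ has the law of $(D,U)$, the sequence $(G'_k)$ has the law of $(G_k)$.

By Hoeffding's inequality, with probability $1-O(e^{-cT})$ each of these three events occurs for at least $5T/6$ indices. Then all three occur together for at least $T/2$ indices. At such an index both copies lie in the square, so $|\chi_k|\le K'$. Lemma A.1 gives (C). ∎

### A.4. Proof of Proposition 2.2 for rounding

The rescaled tick is $d=\delta\sqrt N\le1$, and $d>2^{-1/2}$ if $m\ge2$. Write $\phi_s$ for the $N(0,s)$ density. The state is a Brownian motion modulo $d$, and the Fourier series of its transition density gives (B).

**Property (D).** Take $Q=(Y_1-Y_0)^2$. Since the initial state is uniform, $M(\theta)=d^2\,\mathbb E\varphi((X_1-X_0)/d)$, where $\varphi$ interpolates $x^2$ linearly between the integers. The inequalities $x^2\le x\varphi'(x)\le2x^2+|x|$ give $M'\asymp1$.

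**Property (C).** Fix the observations. Let $k_i(x,z)$ be the Gaussian transition kernel over $i$ sampling steps, with the intermediate prices restricted to their observed intervals. Let $s$ be the variance of one step. We claim that
$$\partial_z^2\log k_i\le-\frac1{is},\qquad|\partial_x\partial_z\log k_i|\le\frac1{is}.$$
This is clear for $i=1$. We have $k_{i+1}(x,z)=\int k_i(x,y)\phi_s(z-y)\,dy$, with $y$ ranging over an interval. The normalized integrand is a density whose logarithm has second derivative at most $-(i+1)/(is)$. By the inequality of Brascamp and Lieb (1976), its variance is at most $is/(i+1)$. Under this density,
$$\partial_z^2\log k_{i+1}=-\frac1s+\frac{\operatorname{Var}y}{s^2},\qquad\partial_x\partial_z\log k_{i+1}=\frac{\operatorname{Cov}(\partial_x\log k_i(x,y),\,y)}s.$$
The covariance is at most $\operatorname{Var}(y)/(is)$ in absolute value, which completes the induction. For $i=m$ we obtain $|\chi_k|\le d^2/\underline\sigma^2$, and Lemma A.1 applies.

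**Property (A).** If $m=1$, the complete data are a function of the initial state and one Gaussian increment, and (A) follows.

Let $m\ge2$. Rescale, and cut the interval into a bounded number of pieces, which are recombined as in Lemma 3.1. It then suffices to consider the integer grid and the process $x+\sqrt\lambda B_r$, $r\le t$. Here $\lambda=e^{2\eta}$ is near one, and $t$ is below a small absolute constant. We prove the bounds for an observation that determines the whole rounded path and the final price.

Let $h(s,w)=-\sum_{k\in\mathbb Z}\phi_s'(w+2k)$ be the density of the time at which Brownian motion started at $w$ leaves $(0,1)$ through $0$. For small $s$, uniformly in $0<w<1$,
$$\frac{w^2}{2s}-C\le s\partial_s\log h\le C\Big(1+\frac{w^2}s\Big),\qquad|(s\partial_s)^2\log h|\le C\Big(1+\frac{w^2}s\Big)^2.\tag{A.8}$$

For $w\le1/2$, write $h=-\phi_s'(w)-\sum_{k\ge1}\int_{2k-w}^{2k+w}\phi_s''$. This equals $-\phi_s'(w)(1+O(e^{-c/s}))$, and the error bound survives two applications of $s\partial_s$. For $w\ge1/2$, write $h=\sum_{k\ge0}\int_{2k+w}^{2k+2-w}\phi_s''(y)\,dy$. The integrand is positive and satisfies (A.8) with $y\ge w$ in place of $w$. In the term $k=0$ we have $y\le3w$, and the other terms are exponentially smaller. This proves (A.8).

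Suppose first that no integer is hit. For $x,z\in(0,1)$, the method of images gives the density of the endpoint $z$ as the integral of $h(\lambda t,w)$ over
$$|x-z|<w<\min(x+z,\,2-x-z).$$
We observe the mixing variable $w$ as well.

Otherwise we record the first hit, the completed excursions away from $\mathbb Z$, and the final position. The first hit, at time $u$ and distance $w$, has density $\lambda h(\lambda u,w)$. We use Itô's excursion theory [Revuz and Yor (1999), Chapter XII], with local time rescaled by a factor depending on $\lambda$. In each direction, returning excursions ($i=0$) and excursions crossing to the next integer ($i=1$) have length intensities $\frac12\lambda^{3/2}\nu_i(\lambda u)$, where
$$\nu_0(s)=\lim_{w\to0}\frac{h(s,w)}w,\qquad\nu_1(s)=\lim_{w\to1}\frac{h(s,w)}{1-w}.$$
The entrance density at age $u$ and distance $w$ is $\lambda^{1/2}h(\lambda u,w)$.

Since $\nu_0(s)=(2\pi s^3)^{-1/2}(1+O(e^{-c/s}))$, the intensities for two values of $\lambda$ differ by an integrable function. The total intensity of lengths above $u$ is
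$$2\sqrt\lambda\int_0^1h(\lambda u,w)\,dw=\sqrt{2/(\pi u)}+O(e^{-c/u}),$$
so that difference has total integral zero. The Poisson likelihood ratio up to a fixed local time is therefore just the product of the intensity ratios.

Apply the compensation formula to the excursion straddling $t$. The likelihood ratio $L_\eta$ of our observation against $\eta=0$ is then a product over its pieces of factors
$$\lambda^j\,h(\lambda u,w)/h(u,w),\qquad j\in\{0,\tfrac12,1,\tfrac32\}.$$
Completed excursions correspond to $j=3/2$ and the limits $w=0,1$.

A returning excursion contributes $O(u)$ to the first two derivatives of $\log L_\eta$, so all of them together contribute $O(1)$. Let $\Xi=1+\sum w^2/u$, summed over the other pieces. There are at most $2+t\Xi$ of these, since each crossing contributes at least $1/t$. For small $t$ and $|\eta|\le\eta_0$, (A.8) gives
$$c\,\Xi-C\le\partial_\eta\log L_\eta\le C\,\Xi,\qquad|\partial_\eta^2\log L_\eta|\le C\,\Xi^2.$$
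The lower bound and $\mathbb EL_{\eta_0}=1$ imply $\mathbb Ee^{c\eta_0\Xi}\lesssim1$. Hence $\partial_\eta L_\eta$ and $\partial_\eta^2L_\eta$ have bounded moments of all orders at zero, and are dominated nearby. Taking conditional expectations yields (A). ∎

### A.5. Proof of Proposition 5.1

We combine the dyadic scheme of Komlós, Major and Tusnády (1975) with a martingale embedding, in the spirit of Eldan, Mikulincer and Zhai (2020). Conditioning on separating variables is also used by Berkes, Liu and Wu (2014).

**Step 1: conditionally independent variables.** Let $\eta_1,\dots,\eta_\ell$ be independent and centred given a $\sigma$-field $\mathcal F_0$. Assume that their conditional laws form a stationary 1-dependent sequence.

By Skorokhod embedding, realize $\eta_j=B^j_{\tau_j}$, where the $B^j$ are independent Brownian motions, independent of $\mathcal F_0$. The $\tau_j$ are stationary and 1-dependent, with $\mathbb E\tau_j=\mathbb E\eta_j^2$ and $\|\tau_j\|_p\le C_p\|\eta_j\|_{2p}^2$. Put $h_j(s)=1\{s\le\tau_j\}$ and $c(s)=\mathbb Eh_j(s)$.

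For a dyadic set of indices $I$ with halves $I_1,I_2$, put $\chi_I=1_{I_1}-1_{I_2}$ and $a_I=(\sum_{j\in I}h_j)^{1/2}$. Starting from the coordinate vectors, define
$$e_I=\frac{a_{I_1}e_{I_1}+a_{I_2}e_{I_2}}{a_I},\qquad e_I^\perp=\frac{a_{I_2}e_{I_1}-a_{I_1}e_{I_2}}{a_I}.$$
If $a_I=0$, replace both weights by $2^{-1/2}$. Then $h1_I=a_Ie_I$. The vectors $e_I^\perp$, together with $e_{\{1,\dots,\ell\}}$, form an orthonormal basis. Let $O_s$ be the predictable orthogonal matrix that maps them to $\chi_I/\sqrt{|I|}$ and to $1/\sqrt\ell$, respectively.

By Lévy's characterization, $\int O_s\,dB_s$ is a Brownian motion independent of $\mathcal F_0$. Hence
$$\zeta=\int_0^\infty\sqrt{c(s)}\,O_s\,dB_s$$
has i.i.d. $N(0,\mathbb E\eta_1^2)$ coordinates and is independent of $\mathcal F_0$.

The variable $\langle\chi_I,\eta-\zeta\rangle$ is the stochastic integral of
$$a_{I_1}e_{I_1}-a_{I_2}e_{I_2}-\sqrt{c|I|}\,e_I^\perp.$$
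This vector is supported on $I$. Its norm is at most $\sqrt2\,|a_{I_1}-a_{I_2}|+|a_I-\sqrt{c|I|}|$. By 1-dependence, every $I$ satisfies
$$\mathbb E\big(a_I-\sqrt{c|I|}\big)^2\le\min\Big(\frac{\operatorname{Var}(a_I^2)}{c|I|},\,2c|I|\Big)\le\min(3,\,2\ell c(s)).$$
By Markov's inequality, the integral of the last bound over $s$ is at most $K^2:=C\ell^{1/p}\|\tau_1\|_p$.

Thus the errors $\langle\chi_I,\eta-\zeta\rangle$ have norm $O(K)$, and those of one level are orthogonal. The error $\langle1,\eta-\zeta\rangle$ also has norm $O(K)$. Write $f=\bar f\,1+\sum_If_I\chi_I$. By (5.1), $|\bar f|\le v$ and $|f_I|\le v(|I|/\ell)^\alpha$. Therefore
$$\|\langle f,\eta-\zeta\rangle\|_2\lesssim Kv\Big(1+\sum_{j\ge0}2^{j(1/2-\alpha)}\Big)\lesssim Kv.$$

**Step 2: reduction to Step 1.** Put $\eta_j=\xi_{4j-3}+\dots+\xi_{4j}$ and $A_j=(V_{4j-1},V_{4j})$, and let $\mathcal F_0$ be generated by the $A_j$. Given $\mathcal F_0$, the $\eta_j$ are independent. Each summand of $\eta_j$ involves only one of $A_{j-1}$ and $A_j$. Hence $\mathbb E[\eta_j\mid\mathcal F_0]=\beta_1(A_{j-1})+\beta_2(A_j)$ with centred functions $\beta_1,\beta_2$, and
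$$\eta_j=\eta'_j+\eta''_j+\beta_1(A_{j-1})-\beta_1(A_j),$$
where $\eta'_j=\eta_j-\mathbb E[\eta_j\mid\mathcal F_0]$ and $\eta''_j=(\beta_1+\beta_2)(A_j)$. Comparing variances of long sums gives $\mathbb E\eta_j'^2+\mathbb E\eta_j''^2=4\varsigma^2$.

Apply Step 1, with $\ell/4$ indices, to $(\eta'_j)$ given $\mathcal F_0$, and to the i.i.d. sequence $(\eta''_j)$. Join the two couplings conditionally independently given $\mathcal F_0$. The first Gaussian vector is independent of $\mathcal F_0$, so the two Gaussian vectors are independent. Their sum has i.i.d. $N(0,4\varsigma^2)$ coordinates. Split each coordinate, by further randomization, into four independent $N(0,\varsigma^2)$ variables $\zeta_k$.

Replacing $f$ by a constant on each group of four costs $O(v\ell^{1/2-\alpha}\|\xi_0\|_2)$ in $L^2$, for both $\xi$ and $\zeta$. By partial summation and independence of the $A_j$, the telescoping term costs $O(v\|\xi_0\|_2)$. Together with Step 1, this proves the proposition. ∎
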